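\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\rb}{\partial^{*}\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Limit Sobolev regularity on arbitrary open sets]{Limit Sobolev regularity on arbitrary open sets: the Rellich identity and rectifiability of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

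\begin{abstract}
Let $\Omega$ be any bounded open set in $\R^d$, and let $u\in H^1_0(\Omega)$ solve a symmetric strongly elliptic system with constant coefficients and right hand side in $L^2$. We prove that if $u\in H^{3/2}(\Omega)$, then $u$ has a square integrable normal derivative on the reduced boundary, with an estimate independent of $\Omega$, and satisfies the Rellich identity. It follows that $H^{3/2}$ regularity for the Dirichlet problem, or $H^{1/2}$ regularity for electric fields, forces the boundary to contain $C^1$ pieces of positive area wherever it has positive capacity. With $\eps$ more derivatives, the pieces are of class $C^{1,\eps}$. The exponent $3/2$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Electric fields in a perfectly conducting cavity $\Omega\subset\R^3$ belong to the space
\[
 X_N=H(\div,\Omega)\cap H_0(\curl,\Omega),
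\]
and the convergence rates of numerical methods depend on the Sobolev regularity of its elements. On bounded Lipschitz domains the limit of this regularity is known. Costabel proved that $X_N\subset H^{1/2}(\Omega)$ \cite{Co90}. Later, developing a construction of Filonov \cite{Fi}, he found a $C^1$ domain on which $X_N\subset H^{1/2+\eps}(\Omega)$ fails for every $\eps>0$ \cite{Co17}.

One of these results is a sufficient condition and the other is an example. They leave open what the regularity actually requires of the domain. Could $H^{1/2}$ regularity hold on a domain with no Lipschitz structure at all? Which property of the boundary is missing in the example? Such questions also arise for scattering by fractal obstacles, where error estimates rest on hypotheses about Sobolev regularity \cite{CCC}. We give a necessary condition that is valid for all open sets.

Let $\rb$ be the \emph{reduced boundary} of $\Omega\subset\R^d$. By this we mean the set of points $x$ at which $r^{-1}(\Omega-x)$ converges locally in measure, as $r\to0$, to a half-space $\{y\cdot n<0\}$ with $|n|=1$. We do not assume that $\Omega$ has finite perimeter. We say that a set \emph{contains a $C^{1,\eps}$ piece} if it meets some $C^{1,\eps}$ hypersurface in a set of positive Hausdorff measure $\Hd$. Here $C^{1,0}$ means $C^1$. Capacity always means $H^1$ capacity.

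\begin{proposition}\label{P:Maxwell}
Let $\Omega\subset\R^3$ be a bounded open set and $0\le\eps<\frac12$. If $X_N\subset H^{\frac12+\eps}(\Omega)$, then $\rb\cap B$ contains a $C^{1,\eps}$ piece for every open ball $B$ such that $\partial\Omega\cap B$ has positive capacity.
\end{proposition}

Thus $H^{1/2}$ regularity fails as soon as some relatively open part of the boundary, of positive capacity, is purely unrectifiable. It also fails outside any screen of positive capacity, whatever its shape.

The proposition comes from a theorem on Dirichlet problems in any dimension $d\ge2$. For $0<s<1$ we define $H^s(\Omega)$ by the seminorm
\[
 |v|_{s}^2=\int_\Omega\int_\Omega\frac{|v(x)-v(y)|^2}{|x-y|^{d+2s}}\,dx\,dy,
\]
and $H^{1+s}(\Omega)$ consists of the $u\in H^1(\Omega)$ with $|\nabla u|_s<\infty$. This space contains the restrictions of $H^{1+s}(\R^d)$, so our results also hold with that definition.

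Let $A$ be a symmetric linear map of $\R^{N\times d}$ satisfying the Legendre--Hadamard condition $A(b\otimes\xi)\cdot(b\otimes\xi)>0$ for $b\ne0$, $\xi\ne0$. We consider
\begin{equation}\label{E:Dir}
 Lu:=-\div(A\nabla u)=f\ \text{ in }\Omega,\qquad u\in H^1_0(\Omega;\R^N),\quad f\in L^2(\Omega;\R^N).
\end{equation}
This covers the Laplacian, the Lam\'e system and anisotropic elasticity. For a smooth vector field $X$ on $\R^d$ put
\begin{equation}\label{E:mu}
 \mu_u(X)=\int_\Omega\Big(2A\nabla u\cdot(\nabla u\,\nabla X)-(A\nabla u\cdot\nabla u)\div X-2f\cdot(\nabla u\,X)\Big)dx .
\end{equation}
In $\Omega$ the integrand is the divergence of $2(A\nabla u)^T(\nabla u\,X)-(A\nabla u\cdot\nabla u)X$. Rellich's identity \cite{Re,Ne} writes $\mu_u(X)$ as a boundary integral. In the theory of Lipschitz domains this identity comes first. It gives $\nabla u\in L^2(\partial\Omega)$, and area integral estimates \cite{Da,DKPV} then give $u\in H^{3/2}(\Omega)$, see \cite{JK}. Our main result reverses this order and needs no hypothesis on the domain.

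\begin{theorem}\label{T:main}
Let $\Omega\subset\R^d$ be a bounded open set, and let the solution $u$ of \eqref{E:Dir} belong to $H^{3/2}(\Omega)$. Then for $\Hd$-almost every $x\in\rb$ there is $\partial_nu(x)\in\R^N$ such that
\begin{equation}\label{E:trace}
 \lim_{r\to0}\ r^{-d}\int_{\Omega\cap B(x,r)}|\nabla u-\partial_nu(x)\otimes n(x)|^2=0 .
\end{equation}
With a constant $C$ depending only on $d$, $N$ and $A$,
\begin{equation}\label{E:bound}
 \int_{\rb}|\partial_nu|^2\,d\Hd\le C\Big(|\nabla u|_{1/2}^2+\|\nabla u\|_{L^2}\|f\|_{L^2}\Big),
\end{equation}
and for every smooth vector field $X$,
\begin{equation}\label{E:Rellich}
 \mu_u(X)=\int_{\rb}A(\partial_nu\otimes n)\cdot(\partial_nu\otimes n)\;X\cdot n\;d\Hd .
\end{equation}
\end{theorem}

When the left hand side of \eqref{E:Rellich} is not zero, the reduced boundary cannot be a null set. This leads to the following geometric statement.

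\begin{theorem}\label{T:geom}
Let $\Omega\subset\R^d$ be a nonempty bounded open set and $0\le\eps<\frac12$.

\noindent{\rm(i)} If one Dirichlet eigenfunction of $L$, or the solution of \eqref{E:Dir} for one constant $f\neq0$, belongs to $H^{\frac32+\eps}(\Omega)$, then $\rb$ contains a $C^{1,\eps}$ piece.

\noindent{\rm(ii)} Let $B$ be an open ball such that $\partial\Omega\cap B$ has positive capacity. If the solution of \eqref{E:Dir} belongs to $H^{\frac32+\eps}(\Omega\cap B)$ for every $f\in C_0^\infty(\Omega;\R^N)$, then $\rb\cap B$ contains a $C^{1,\eps}$ piece.
\end{theorem}

\begin{remark}\label{R:sharp}
Both theorems are false below the exponent $\frac32$, see Proposition~\ref{P:example}. The conditions in Theorem~\ref{T:geom} are necessary, and we do not claim that they are sufficient. The analogue of \eqref{E:Rellich} for the Neumann problem is false, see Remark~\ref{R:Neumann}.
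\end{remark}

\begin{remark}\label{R:known}
On Lipschitz domains \eqref{E:Rellich} is classical, and so is \eqref{E:bound} with a constant that depends on the domain. For the Laplacian on simply connected plane domains, questions like these are accessible by conformal mapping \cite{GM}.

In higher dimensions the closest results we know concern harmonic measure. Its absolute continuity on a set of finite $\Hd$ measure implies rectifiability \cite{AHM}. Square functions of the Green function are linked to rectifiability in \cite{HMU,Az}, under regularity and connectivity assumptions on the boundary. These results use the maximum principle, which systems do not have. Figalli and Zhang \cite{FZ} prove an identity of Pohozaev type for Serrin's problem on a class of sets of finite perimeter. Finally, $\rb$ is always countably rectifiable \cite{DN}. The point here is that it carries all of $\mu_u$.
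\end{remark}

Proposition~\ref{P:Maxwell} is the case $L=-\Delta$, $d=3$ of Theorem~\ref{T:geom}(ii), because $\nabla u\in X_N$ for every solution of \eqref{E:Dir}.

The idea that a rough boundary forces the normal derivative of a regular solution to vanish, and that this contradicts an integral identity, is taken from \cite{Fi,Co17}. There the identity is Green's formula, and the trace of $\nabla u$ exists by the trace theorem. Neither tool is available at the exponent $\frac32$ on an arbitrary open set, so we have to construct the surface and the trace together. We do this by a stopping time argument in the style of the corona decompositions of David and Semmes \cite{DS}. It rests on two facts proved in Section~\ref{S:cubes}. Where $\nabla u$ is nearly a nonzero constant on $\Omega$, the set $\Omega$ is not thin. Where in addition $u$ stays away from zero, the holes of $\Omega$ perturb the equation only to second order. Section~\ref{S:stop} contains the stopping time estimate, and Sections~\ref{S:Rellich} and~\ref{S:geom} prove the two theorems.

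\section{Cubes on which the gradient is almost constant}\label{S:cubes}

In Sections \ref{S:cubes}--\ref{S:Rellich}, $u$ is as in Theorem~\ref{T:main}. We extend $u$ and $f$ by zero, so that $u\in H^1(\R^d)$ and $\nabla u=0$ a.e.\ outside $\Omega$. Constants $c,C>0$ depend only on $d,N,A$, unless a subscript indicates otherwise. The mean of $v$ over a set $F$ is $\langle v\rangle_F$, and
\[
 I=|\nabla u|_{1/2}^2+\|\nabla u\|_{L^2}^2+\|f\|_{L^2}^2 .
\]

A \emph{cube} is a half-open dyadic cube $Q$ of side $\ell_Q\le1$. Its centre is $x_Q$, and we put $B_Q=B(x_Q,d\,\ell_Q)$ and $B_Q^*=\frac32B_Q$. Then $B(x,\ell_Q)\subset B_Q$ for $x\in\overline Q$, and $B^*_{Q'}\subset B_Q$ for each child $Q'$ of $Q$. With a number $M\ge2$ to be fixed later, define
\[
 u_Q=\langle u\rangle_{B_Q},\qquad a_Q=\langle\nabla u\rangle_{\Omega\cap B_Q^*},\qquad E_Q^2=\ell_Q^{-d}\int_{B_Q}|\nabla u|^2,
\]
\[
 \beta_Q^2=\ell_Q^{-2d}\iint_{(\Omega\cap MB_Q)^2}|\nabla u(x)-\nabla u(y)|^2\,dx\,dy,\qquad
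 \alpha_Q^2=\beta_Q^2+\ell_Q^{\frac32-d}\int_{MB_Q}|f|^2 .
\]
We set $a_Q=0$ if $\Omega\cap B_Q^*$ is empty. Two points $x,y$ lie in $MB_Q$ only if $\ell_Q\ge|x-y|/(2dM)$, and then for at most $CM^d$ cubes of each size. Hence
\begin{equation}\label{E:sum}
 \sum_Q\alpha_Q^2\,\ell_Q^{d-1}\le C_M\,I .
\end{equation}
Rescaling will always mean passing to $r^{-1}u(x+r\,\cdot)$ and $rf(x+r\,\cdot)$. At the scale of $Q$, the rescaled right hand side has norm
\begin{equation}\label{E:f}
 \ell_Q^{1-\frac d2}\|f\|_{L^2(MB_Q)}\le\ell_Q^{1/4}\alpha_Q .
\end{equation}

Let $K$ be a large number. We call $Q$ \emph{good} if $E_Q>K\alpha_Q$, and \emph{bad} otherwise.

\begin{lemma}\label{L:good}
If $K$ is large enough, every good cube satisfies
\begin{equation}\label{E:good}
 |\Omega\cap B_Q^*|\ge c\,\ell_Q^d,\qquad
 \ell_Q^{-d}\int_{\Omega\cap MB_Q}|\nabla u-a_Q|^2\le C\beta_Q^2,\qquad
 K\alpha_Q<E_Q\le C|a_Q| .
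\end{equation}
The constants do not depend on $M$.
\end{lemma}

\begin{proof}
Rescale to $\ell_Q=1$ and drop the index $Q$. Let $1\le s<t\le\frac32$. Testing \eqref{E:Dir} with $\chi^2u$ for a cutoff function $\chi$ gives
\[
 \|\nabla u\|_{L^2(sB)}\le C(t-s)^{-1}\|u\|_{L^2(tB)}+C\alpha .
\]
We insert $\|u\|_{L^2(tB)}\le\delta\|\nabla u\|_{L^2(tB)}+C\delta^{-d/2}\|u\|_{L^1(tB)}$ with $\delta=c(t-s)$, and absorb the gradient term by the usual iteration over radii. With $k=1+\frac d2$ this yields
\[
 \|\nabla u\|_{L^2(sB)}\le C(t-s)^{-k}\|u\|_{L^1(tB)}+C\alpha .
\]
Put $V(t)=|\Omega\cap tB|$ and $J(t)=\|\nabla u\|_{L^1(tB)}$. For the first claim we may assume $V(\frac32)\le\frac12|B|$. Then $u$ vanishes on half of $tB$, and Poincar\'e's inequality gives
\begin{equation}\label{E:RH}
 \|\nabla u\|_{L^2(sB)}\le C(t-s)^{-k}\big(J(t)+\alpha\big).
\end{equation}
By the Cauchy--Schwarz inequality,
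\[
 \Big(\int_{\Omega\cap B^*}|\nabla u-a|\Big)^2\le V(\tfrac32)\int_{\Omega\cap B^*}|\nabla u-a|^2\le\alpha^2,
\]
so that $\big|J(t)-|a|V(t)\big|\le\alpha$. As $E>K\alpha$, \eqref{E:RH} shows that $J(\frac54)>3\alpha$ for large $K$. Hence $|a|V(\frac54)>2\alpha$, and in particular $V(\frac54)>0$. For $\frac54\le s<t\le\frac32$ we now have
\[
 \tfrac12|a|V(s)\le J(s)\le V(s)^{1/2}\|\nabla u\|_{L^2(sB)}\le C(t-s)^{-k}V(s)^{1/2}|a|V(t),
\]
that is, $V(s)\le C(t-s)^{-2k}V(t)^2$. If $V(\frac32)$ were below a small constant, De Giorgi's iteration along the radii $\frac54+2^{-j-2}$ would give $V(\frac54)=0$. This proves the first claim.

The second follows from the first by Jensen's inequality. It implies $E\le C|a|+C\alpha$, which gives the third.
\end{proof}

If $Q,Q'$ are good, $B_{Q'}^*\subset MB_Q$ and $\ell_{Q'}\ge\frac12\ell_Q$, the lemma gives
\begin{equation}\label{E:step}
 |a_{Q'}-a_Q|\le C\beta_Q\le CK^{-1}|a_Q| .
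\end{equation}
We take $K$ so large that $CK^{-1}\le\frac1{10}$ here. For a good child $Q'$ of any cube $Q$, the first inequality in \eqref{E:good} also gives
\begin{equation}\label{E:child}
 |a_{Q'}|\le CE_Q .
\end{equation}
We call $Q$ \emph{active} if it is good and $|u_Q|\le C_1\ell_Q|a_Q|$, where $C_1$ is the constant of the next lemma.

\begin{lemma}\label{L:active}
There is $C_1$, independent of $M$ and $K$, with the following properties.

\noindent{\rm(i)} A good cube $Q$ is active if $|B_Q\setminus\Omega|\ge\frac14|B(0,\ell_Q)|$, or if it has an active child.

\noindent{\rm(ii)} Let $Y$ be the set of $x\in\partial\Omega$ such that all sufficiently small cubes containing $x$ are good and not active. Then $Y$ has Hausdorff dimension at most $d-2$. For $x\in Y$ one has $E_Q^2\le\ell_Q^{-1/2}$ for all sufficiently small $Q\ni x$.
\end{lemma}

\begin{proof}
For good $Q$, Poincar\'e's inequality gives $\langle|u-u_Q|\rangle_{B_Q}\le C\ell_Q|a_Q|$. This proves the first case of (i) for large $C_1$. It also gives $|u_{Q'}-u_Q|\le C_0\ell_Q|a_Q|$ for each child $Q'$. If $Q'$ is good, then $\ell_{Q'}|a_{Q'}|\le\frac{11}{20}\ell_Q|a_Q|$ by \eqref{E:step}. So the second case holds if $C_1\ge3C_0$.

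Let $x\in Y$. Summing the last two estimates from a small cube $Q\ni x$ downwards, we find that the means of $u$ over $B(x,r)$ have a limit of modulus at least $(C_1-\frac{20}9C_0)\ell_Q|a_Q|>0$. Since $u\in H_0^1(\Omega)$, the points outside $\Omega$ where this happens form a set of capacity zero, hence of dimension at most $d-2$ \cite[Chapters 5, 6, 9]{AH}. The bound on $E_Q$ follows from \eqref{E:good} and \eqref{E:step}, because $(\frac{11}{10})^2<\sqrt2$.
\end{proof}

Next we describe $u$ near an active cube. A vector $b\in\R^N$ is \emph{adapted} to $Q$ if $|b||a_Q|\le2\sqrt d$ and $|a_Q^Tb|\ge\frac12$. Let $\eta>0$. An active cube $Q$ is \emph{$b$-flat} if $b$ is adapted to it and there is an affine function $P_Q$ with
\begin{gather}
 \nabla P_Q=a_Q^Tb,\qquad \|(b\cdot u)_+-(P_Q)_+\|_{L^2(MB_Q)}\le\eta\,\ell_Q^{1+\frac d2},\label{E:flat1}\\
 |P_Q(x_Q)|\le C_2\ell_Q .\label{E:flat2}
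\end{gather}

\begin{lemma}\label{L:flat}
There is $C_2\ge4d$, independent of $M$, such that the following holds if $M\ge4C_2$, $\eta$ is small and $K\ge K(M,\eta)$. Let $Q$ be active and $b$ adapted to $Q$.

\noindent{\rm(i)} $Q$ is $b$-flat or $(-b)$-flat.

\noindent{\rm(ii)} If $Q$ has a $b$-flat child $Q'$, then $Q$ is $b$-flat and $|P_Q-P_{Q'}|(x)\le C\eta(\ell_Q+|x-x_Q|)$.
\end{lemma}

\begin{proof}
Rescale to $\ell_Q=1$, $x_Q=0$. We claim that \eqref{E:flat1} can be achieved for both signs, and \eqref{E:flat2} along with it for at least one sign. Otherwise there is a sequence of counterexamples with $K\to\infty$. Write $z_j$, $e_j$, $\Omega_j$ for $b\cdot u$, $a_Q^Tb$, $\Omega$ in the $j$th one. By \eqref{E:good}, $\nabla z_j-1_{\Omega_j}e_j\to0$ in $L^2(MB_Q)$. The means of $z_j$ over $B_Q$ are bounded by $2\sqrt d\,C_1$.

Along a subsequence, $z_j\to z$ in $L^2(MB_Q)$ and a.e., $e_j\to e\ne0$, and $1_{\Omega_j}\to\theta$ weakly. Then $\nabla z=\theta e$. Almost everywhere, $\theta=1$ where $z\ne0$, because $z_j=0$ outside $\Omega_j$, and $\theta=0$ where $z=0$, because $\nabla z=0$ there. Thus
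\begin{equation}\label{E:profile}
 z=\Phi(e\cdot x),\qquad\Phi'=1_{\{\Phi\ne0\}} .
\end{equation}
Consequently $(\pm z)_+=(\pm e\cdot x+\sigma_\pm)_+$ in $MB_Q$ for some real numbers $\sigma_\pm$. On $B_Q^*$ the function $z$ is bounded by a constant $C$, and it is not identically zero since $\int_{B_Q^*}\theta\ge c$. So one of $|\sigma_\pm|$ is at most a constant $C_2$ independent of $M$. The functions $\pm e_j\cdot x+\sigma_\pm$ now give a contradiction. This proves the claim and (i).

For (ii), take any $P_Q$ satisfying \eqref{E:flat1}. By \eqref{E:step}, $|\nabla P_Q-\nabla P_{Q'}|\le\eta$ for large $K$. The ball $MB_{Q'}$ contains a ball of radius $\frac14$, within distance $C$ of $0$, on which $P_{Q'}\ge\frac12$. By \eqref{E:flat1} for both cubes, $|P_Q-P_{Q'}|\le C\eta$ at some point of this ball. The estimate follows, and it gives $|P_Q(0)|\le\frac12C_2+\frac12d+C\eta\le C_2$.
\end{proof}

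We now fix
\[
 \rho=2C_2+d,\qquad M=100\rho .
\]
From here on, $\eta$ is any number below a small constant, and $K$ is large depending on $\eta$. The numbers $u_Q,a_Q,E_Q,\alpha_Q$ do not depend on $\eta$ or $K$.

The last lemma of this section treats the holes of $\Omega$. It will be applied to rescaled multiples of $u$. What matters is that the error is quadratic in $\alpha$.

\begin{lemma}\label{L:holes}
There is $c_0>0$ with the following property. Let $B$ be the unit ball, $a\in\R^{N\times d}$ with $|a|\le2$, and $b\in\R^N$ with $|b|\le\sqrt d$. Suppose that
\[
 \|\nabla u-a\|_{L^2(\Omega\cap B)}\le\alpha\le c_0,\qquad \big|B\cap\{b\cdot u<\tfrac38\}\big|\le c_0 .
\]
Then $\|\nabla u-a\|_{L^2(B)}\le C\alpha$, and there is a solution of $Lh=0$ in all of $B$ with
\[
 \|u-h\|_{L^1(B)}\le C\big(\alpha^2+\|f\|_{L^2(B)}\big).
\]
\end{lemma}

\begin{proof}
Let $z=b\cdot u$ and $H=B\cap\{z<\frac18\}$, so that $B\setminus\Omega\subset H$ and $|H|\le c_0$. Let $P$ be the affine function with gradient $a^Tb$ and the same mean over $B$ as $z$. For some $q=q(d)>2$, Sobolev's inequality gives
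\[
 \|z-P\|_{L^q(B)}^2\le C\|\nabla u-a\|^2_{L^2(B)}\le C(\alpha^2+|H|).
\]
Hence $|B\cap\{P<\frac5{16}\}|\le Cc_0$. As $\nabla P$ is bounded, $P\ge\frac14$ in all of $B$ if $c_0$ is small. So $|z-P|\ge\frac18$ on $H$, and $|H|^{2/q}\le C(\alpha^2+|H|)$. For small $c_0$ this implies $|H|\le C\alpha^2$, and the first claim follows.

Put $\chi=\min(8z_+,1)\in H^1_0(\Omega)$. For $\phi\in C_0^\infty(B;\R^N)$ we can test \eqref{E:Dir} with $\chi\phi$. Since the integral of $\nabla((1-\chi)\phi)$ is zero, we obtain
\[
 \int_BA\nabla u\cdot\nabla\phi=\int_B\chi f\cdot\phi+\int_BA(\nabla u-a)\cdot\nabla\big((1-\chi)\phi\big).
\]
In $B$ we have $|1-\chi|+|\nabla\chi|\le C(1+|\nabla u-a|)1_H$, and the right hand side has $L^2$ norm at most $C\alpha$. Therefore $Lu=F_0+\div F$ in $B$, with
\[
 \|F_0\|_{L^1(B)}+\|F\|_{L^1(B)}\le C\big(\alpha^2+\|f\|_{L^2(B)}\big).
\]
Extend $F_0$ and $F$ by zero. The fundamental solution $\mathcal E$ of $L$ and its gradient are locally integrable, so $h=u-\mathcal E*(F_0+\div F)$ has the required properties.
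\end{proof}

\section{A stopping time estimate}\label{S:stop}

Let $R$ be an active cube. Let $\cA(R)$ be the family of cubes $Q\subset R$ such that every cube $Q'$ with $Q\subset Q'\subset R$ is active. The maximal cubes $Q\in\cA(R)$ with $|a_Q-a_R|>\eta|a_R|$ are called \emph{drifting}. The \emph{neighbours} of a cube $Q$ are the cubes of the same size at distance at most $10\rho\ell_Q$ from it, including $Q$ itself.

Go through the drifting cubes in order of decreasing size, and select each one that is not contained in a neighbour of a cube selected before. Denote the selected cubes by $Q_i$ and their sides by $\ell_i$. Then
\begin{equation}\label{E:sep}
 \operatorname{dist}(Q_i,Q_j)>10\rho\max(\ell_i,\ell_j)\qquad(i\ne j).
\end{equation}
Among the neighbours of selected cubes that belong to $\cA(R)$, let $\cS(R)$ be the maximal ones. They are disjoint proper subcubes of $R$, and every drifting cube lies in one of them. Let $\cT(R)$ consist of the cubes of $\cA(R)$ that are not strictly contained in a cube of $\cS(R)$. This family contains the selected cubes, and with each cube it contains its ancestors in $R$. No cube of $\cT(R)$ lies strictly inside a drifting cube, so \eqref{E:step} gives
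\begin{equation}\label{E:steady}
 |a_Q-a_R|\le2\eta|a_R|\qquad\text{for }Q\in\cT(R).
\end{equation}

Choose $b$ with $|b||a_R|\le\sqrt d$ such that $e=a_R^Tb$ is a unit vector. By \eqref{E:steady}, $b$ is adapted to every cube of $\cT(R)$. By Lemma~\ref{L:flat}, each such cube is flat for one of the signs $\pm b$, and its ancestors in $R$ are flat for the same sign.

Let $Q\in\cT(R)$ be $b$-flat, and let $p$ be the zero of $P_Q$ nearest to $x_Q$. For $Q\subset Q'\subset R$ we have $|p-x_{Q'}|\le\rho\ell_{Q'}$ and $|\nabla P_{Q'}-e|\le C\eta$. Summing the estimate of Lemma~\ref{L:flat}(ii) gives $|P_{Q'}(p)|\le C\eta\ell_{Q'}$. We apply \eqref{E:flat1} to the largest such $Q'$ with $\ell_{Q'}\le r$, and obtain
\begin{equation}\label{E:half}
 \big\|(b\cdot u)_+-\big(e\cdot(x-p)\big)_+\big\|_{L^2(B(p,r))}\le C\eta\,r^{1+\frac d2}\qquad\text{for }\ell_Q\le r\le20\rho\ell_R .
\end{equation}
If two points $p,\tilde p$ both satisfy this inequality with $r=2|p-\tilde p|$, a comparison on the intersection of the two balls shows that
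\begin{equation}\label{E:cone}
 |e\cdot(p-\tilde p)|\le C\eta\,|p-\tilde p| .
\end{equation}
For $(-b)$-flat cubes the same holds with $-b,-e$ in place of $b,e$.

Along a chain of cubes, \eqref{E:step} bounds the change of $a_Q$ by the sum of the $\alpha_Q$, whereas \eqref{E:sum} controls only their squares. The differential equation closes this gap.

\begin{proposition}\label{P:stop}
Every active cube $R$ satisfies
\[
 \sum_{Q\in\cS(R)}|a_Q|^2\ell_Q^{d-1}\le\tfrac12|a_R|^2\ell_R^{d-1}+C_\eta\sum_{Q\in\cT(R)}\alpha_Q^2\ell_Q^{d-1}.
\]
\end{proposition}

\begin{proof}
Multiply $u$ by a constant so that $|a_R|=1$. Rescale to $\ell_R=1$, keeping the numbers $\alpha_Q$; then \eqref{E:f} remains true. Put $S^2=\sum_{\cT(R)}\alpha_Q^2\ell_Q^{d-1}$. The left hand side is at most $C\sum_i\ell_i^{d-1}$. By Young's inequality and the symmetry between the signs, it suffices to prove
\begin{equation}\label{E:goal}
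 \eta^2\sum_i\ell_i^{d-1}\le C(S+S^2)
\end{equation}
for every finite nonempty family of selected cubes that are $b$-flat. We fix such a family.

\smallskip\noindent\emph{Step 1. A Lipschitz region.}
Let $p_i$ be the point in \eqref{E:half} for $Q_i$. Use orthonormal coordinates $x=(x',x_d)$ with origin $p_1$ and last basis vector $e$. By \eqref{E:sep},
\[
 8\rho\max(\ell_i,\ell_j)\le|p_i-p_j|\le2\rho\qquad(i\neq j).
\]
By \eqref{E:cone}, all $p_i$ lie on the graph of a function $\varphi:\R^{d-1}\to\R$ with Lipschitz constant at most $\frac1{10}$. Define
\[
 t(x)=x_d-\varphi(x'),\qquad D(x')=\min_i\big(\ell_i+|x'-p_i'|\big),
\]
\[
 U=\{t>D,\ x_d<4\rho\},\qquad \Sigma=\{t=D,\ x_d<4\rho\}.
\]
On $\overline U$ we have $|x'|\le8\rho$, $|\varphi|\le\rho$ and $\min_i\ell_i\le t\le5\rho$.

For $x\in\overline U$ choose $i$ realizing the minimum in $D(x')$, and write $t=t(x)$. Let $Q(x)\in\cT(R)$ be the largest cube between $Q_i$ and $R$ with side at most $t$. Then $\ell_{Q(x)}\le t\le5\rho\ell_{Q(x)}$. The ball $B_x=B(x,t/2)$ satisfies
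\[
 B_x\subset B(p_i,3t)\subset MB_{Q(x)},\qquad e\cdot(y-p_i)\ge\tfrac25t\quad\text{for }y\in B_x .
\]
By \eqref{E:half}, $\frac3{16}t\le b\cdot u\le4t$ in $B_x$ outside a set of measure $C\eta^2t^d$. In view of \eqref{E:good} and \eqref{E:f}, Lemma~\ref{L:holes} applies in $B_x$ after rescaling. With $Q=Q(x)$, it gives a solution of $Lh_x=0$ in $B_x$ such that
\begin{equation}\label{E:hx}
 \langle|\nabla u-a_Q|^2\rangle_{B_x}\le C\alpha_Q^2,\qquad
 \langle|u-h_x|\rangle_{B_x}\le Ct\big(\alpha_Q^2+t^{1/4}\alpha_Q\big).
\end{equation}
Poincar\'e's inequality and interior estimates then give
\begin{equation}\label{E:hx2}
 |\nabla h_x-a_Q|+t|\nabla^2h_x|\le C\alpha_Q,\qquad|b\cdot h_x|\le Ct\qquad\text{in }\tfrac12B_x .
\end{equation}

\smallskip\noindent\emph{Step 2. Gluing the local solutions.}
By Vitali's lemma there are finitely many points $x_k\in\overline U$ such that, with $t_k=t(x_k)$, the balls $B(x_k,t_k/40)$ cover $\overline U$ and the balls $B(x_k,t_k/200)$ are disjoint. Put $B_k=B(x_k,t_k/20)$, and write $l\sim k$ if $B_l\cap B_k\ne\emptyset$. In that case $t_l\le\frac65t_k$ and $2B_k\subset B_{x_l}$. For each $k$ there are at most $C$ such $l$. Choose $\psi_k\in C_0^\infty(B_k)$ with sum $1$ near $\overline U$ and $|\nabla^j\psi_k|\le Ct_k^{-j}$ for $j\le2$. Set
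\[
 W=\sum_k\psi_kh_{x_k},\qquad G=\nabla W-a_R,\qquad Z=b\cdot W,\qquad \gamma_k=\max_{l\sim k}\alpha_{Q(x_l)}\le\frac CK .
\]
In $B_k$ and near $\overline U$ we have $W=h_{x_k}+\sum_{l\sim k}\psi_l(h_{x_l}-h_{x_k})$. The differences are solutions in $2B_k$, so their derivatives in $B_k$ are controlled by the second estimate in \eqref{E:hx}. Together with \eqref{E:hx2} this gives, in $B_k\cap\overline U$,
\begin{equation}\label{E:W}
 |\nabla W-a_{Q(x_k)}|+t|\nabla G|\le C\gamma_k,\qquad t|LW|\le C\big(\gamma_k^2+t^{1/4}\gamma_k\big),\qquad|Z|\le Ct .
\end{equation}
Each cube equals $Q(x_k)$ for at most $C$ indices $k$, so $\sum_k\gamma_k^2t_k^{d-1}\le CS^2$. Using $\int_Ut^{-1/2}\le C$ and the Cauchy--Schwarz inequality, we find
\begin{equation}\label{E:square}
 \int_Ut|\nabla G|^2+\int_\Sigma t^2|\nabla G|^2\,d\Hd\le CS^2,\qquad\int_U|LW|\le C(S+S^2).
\end{equation}

We need three pointwise bounds for $G$. First, $|G|\le3\eta$ on $\overline U$, by \eqref{E:steady} and \eqref{E:W}. Second, at points with $x_d\ge2\rho$ all cubes involved in \eqref{E:W} equal $R$, so $|G|\le C\alpha_R\le CS$ there. Third,
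\begin{equation}\label{E:lower}
 |G|\ge\tfrac12\eta\qquad\text{on }\Sigma_i=\Sigma\cap\{|x'-p_i'|<\ell_i\}.
\end{equation}
Indeed, the separation of the $p_i$ gives $\ell_i\le t\le2\ell_i$ on $\Sigma_i$. If $B_k$ meets $\Sigma_i$, the side of $Q(x_k)$ therefore lies in $[\frac12\ell_i,2\ell_i]$, and $B^*_{Q(x_k)}\subset MB_{Q_i}$. So $|a_{Q(x_k)}-a_{Q_i}|\le C/K$ by \eqref{E:step}, while $|a_{Q_i}-a_R|>\eta$. The sets $\Sigma_i$ are disjoint and lie in $\{x_d\le2\rho\}$.

\smallskip\noindent\emph{Step 3. Integration by parts.}
This step is a variant of the proofs of area integral estimates in \cite{DKPV}, with $Z$ in the role of the adapted distance. The coefficient of $\partial_d^2$ in $L$ is an invertible matrix. Hence there are constant linear maps $\Lambda_j$ such that
\[
 \partial_dG=\sum_{j=1}^{d-1}\Lambda_j\partial_jG+\Lambda_0LW .
\]
Put $T_j=(\partial_dZ)\partial_j-(\partial_jZ)\partial_d$ and substitute $\partial_j=(T_j+(\partial_jZ)\partial_d)/\partial_dZ$. Since $\nabla Z=e+G^Tb$ is within $C\eta$ of $e$, the resulting equation can be solved for $\partial_dG$. Taking the scalar product with $2G$ gives
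\[
 \Big|\partial_d|G|^2-\sum_{j=1}^{d-1}\kappa_j(G)\cdot T_jG\Big|\le C|LW| ,
\]
where the $\kappa_j$ are smooth on $\{|G|\le3\eta\}$, with $C^1$ norm at most $C$.

Let $\zeta=\zeta(x_d)\in[0,1]$ be a cutoff function equal to $1$ for $x_d\le2\rho$ and to $0$ for $x_d\ge3\rho$. We have $T_jG=\partial_d(Z\partial_jG)-\partial_j(Z\partial_dG)$. Integrating by parts and using $|Z|\le Ct$ and \eqref{E:square}, we obtain
\[
 \Big|\int_U\zeta\,\kappa_j(G)\cdot T_jG\Big|\le C\int_U\big(t|\nabla G|^2+t|\nabla G|\big)+C\int_\Sigma t|\nabla G|\,d\Hd\le C(S+S^2).
\]
Integration of $\partial_d(\zeta|G|^2)$ along vertical lines now yields
\[
 \int_\Sigma\zeta|G|^2\,dx'\le\int_U|\zeta'||G|^2+\Big|\int_U\zeta\,\partial_d|G|^2\Big|\le C(S+S^2).
\]
With \eqref{E:lower}, this proves \eqref{E:goal}.
\end{proof}

\section{The Rellich identity on the reduced boundary}\label{S:Rellich}

In this section we prove Theorem~\ref{T:main}. We fix admissible values of $\eta$ and $K$ depending only on $d,N,A$. For boundary points, ``almost every'' refers to $\Hd$. We will use repeatedly that
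\begin{equation}\label{E:BC}
 \sum_Qc_Q^2\,\ell_Q^{d-1}<\infty\quad\Longrightarrow\quad\lim_{\overline Q\ni x,\ \ell_Q\to0}c_Q=0\ \text{ for almost every }x .
\end{equation}
This holds because, for each $\delta>0$, the cubes with $|c_Q|>\delta$ satisfy $\sum\ell_Q^{d-1}<\infty$.

\subsection{Construction of the surface}
Let $\cR_0$ be the family of active cubes that have no active parent. By Lemma~\ref{L:active}(i), such a cube has side $1$ or a bad parent. So \eqref{E:good}, \eqref{E:child} and \eqref{E:sum} give $\sum_{\cR_0}|a_R|^2\ell_R^{d-1}\le CI$. Define
\[
 \cR_{k+1}=\bigcup_{R\in\cR_k}\cS(R),\qquad\cR=\bigcup_{k\ge0}\cR_k .
\]
The families $\cA(R)$, $R\in\cR_0$, partition the active cubes. Hence each active cube belongs to at least one and at most two of the families $\cT(R)$, $R\in\cR$. Summing Proposition~\ref{P:stop} over the generations, we get
\begin{equation}\label{E:pack}
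 \sum_{R\in\cR}|a_R|^2\ell_R^{d-1}+\sum_{Q\text{ bad}}E_Q^2\ell_Q^{d-1}\le CI .
\end{equation}

For $R\in\cR$, a \emph{chain} is an infinite sequence of cubes in $\cT(R)$ that starts with $R$ and in which each cube is a child of the preceding one. By Lemma~\ref{L:flat}, all cubes of a chain are $b$-flat or all are $(-b)$-flat. Let $\Gamma_R^+$ and $\Gamma_R^-$ be the sets of limit points of chains of these two kinds. They are compact, by a diagonal argument. Put $\Gamma_R=\Gamma_R^+\cup\Gamma_R^-$ and $\Gamma=\bigcup_{R\in\cR}\Gamma_R$.

Passing to the limit along a chain, we see that \eqref{E:half} holds for every $p\in\Gamma_R^+$ and all $0<r\le20\rho\ell_R$, and similarly for $\Gamma_R^-$. By \eqref{E:cone}, each of $\Gamma_R^\pm$ lies in a Lipschitz graph with constant at most $1$. Therefore
\[
 \omega=\sum_{R\in\cR}|a_R|^2\,\Hd|_{\Gamma_R}
\]
is a finite measure, of total mass at most $CI$. For $x\in\Gamma_R$ and $r\le\ell_R$, the properties of active cubes give
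\begin{equation}\label{E:onGamma}
 |\Omega\cap B(x,r)|\ge cr^d,\qquad\langle|\nabla u|^2\rangle_{B(x,r)}\le C|a_R|^2,\qquad\langle|u|\rangle_{B(x,r)}\le C|a_R|r .
\end{equation}

Let $Y'$ be the set of points that lie in infinitely many cubes which are bad or belong to $\cR$. With $Y$ from Lemma~\ref{L:active}, we have
\begin{equation}\label{E:three}
 \partial\Omega\subset Y\cup Y'\cup\Gamma .
\end{equation}
Indeed, if $x\in\partial\Omega\setminus(Y\cup Y')$, then all small cubes containing $x$ are good and infinitely many are active. By Lemma~\ref{L:active}(i), all small ones are active. Only finitely many belong to $\cR$, so they eventually lie in one family $\cT(R)$.

\subsection{The functional $\mu_u$ is a measure}

\begin{lemma}\label{L:measure}
The distribution $\mu_u$ is a finite vector measure, and $|\mu_u|\le C\omega$.
\end{lemma}

\begin{proof}
We use the cutoff argument from the theory of removable singularities \cite{HP}. Call $m(Q)=E_Q^2\ell_Q^{d-1}$ the mass of $Q$. Let $X\in C_0^\infty(\R^d;\R^d)$, $F=\partial\Omega\cap\supp X$ and $\delta>0$. We cover $F$ by closures of cubes of side at most $\delta$, treating the three sets in \eqref{E:three} separately.

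The set $Y'$ has such a cover of total mass at most $\delta$, given by a tail of the convergent series \eqref{E:pack}.

By Lemma~\ref{L:active}(ii), $Y$ is a countable union of $\mathcal H^{d-3/2}$-null sets $Y_j$ such that $m(Q)\le\ell_Q^{d-3/2}$ for all cubes of side at most $2^{-j}$ that meet $Y_j$. So $Y$ also has a cover of total mass at most $\delta$.

Finally, cover $\Gamma_R\cap F$ by those cubes of $\cT(R)$ of one small side $\ell$ whose closures meet it. Each has mass at most $C|a_R|^2\ell^{d-1}$. Since $\Gamma_R\cap F$ is a compact subset of two Lipschitz graphs, the upper limit of their total mass as $\ell\to0$ is at most $C|a_R|^2\Hd(\Gamma_R\cap F)$.

Altogether we obtain a cover of $F$ of total mass at most $C\omega(F)+3\delta$, and we discard the cubes whose closures miss $F$. Choose $\chi_Q\in C_0^\infty(B_Q;[0,1])$ equal to $1$ near $\overline Q$, with $|\nabla\chi_Q|\le C/\ell_Q$. By compactness there is a finite subfamily for which $\chi=1-\prod(1-\chi_Q)$ equals $1$ near $F$. The field $(1-\chi)X$ vanishes near $\partial\Omega$, and $u\in H^2_{\rm loc}(\Omega)$, so $\mu_u((1-\chi)X)=0$. Hence
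\[
 |\mu_u(X)|=|\mu_u(\chi X)|\le C\|X\|_{L^\infty}\sum m(Q)+C_X\int_{\Omega\cap\supp\chi}\big(|\nabla u|^2+|f|^2\big).
\]
The support of $\chi$ is within distance $C\delta$ of $\partial\Omega$, so the last integral tends to zero with $\delta$. Thus $|\mu_u(X)|\le C\|X\|_{L^\infty}\,\omega(\supp X)$, which proves the lemma.
\end{proof}

We can therefore write $\mu_u=g\,\Hd|_\Gamma$ with an integrable function $g:\Gamma\to\R^d$.

\subsection{Traces of the gradient}

\begin{lemma}\label{L:trace}
{\rm(i)} For almost every $x\in\rb\setminus\Gamma$, \eqref{E:trace} holds with $\partial_nu(x)=0$.

\noindent{\rm(ii)} For almost every $x\in\Gamma_R$, the matrices $a_Q$ converge along a chain with limit $x$ to a matrix $a(x)$. One has $\frac12|a_R|\le|a(x)|\le2|a_R|$ and
\[
 \lim_{r\to0}\ r^{-d}\int_{\Omega\cap B(x,r)}|\nabla u-a(x)|^2=0 .
\]
\end{lemma}

\begin{proof}
(i) Let $x\in\rb\setminus\Gamma$. By Lemma~\ref{L:active}(i), every small cube $Q\ni x$ is bad or active. So $x\notin Y$, and $x\in Y'$ by \eqref{E:three}. If $Q$ is active, then $Q\in\cT(R)$ for some $R\in\cR$, and $E_Q\le C|a_R|$. The cubes strictly between $Q$ and $R$ are neither bad nor in $\cR$. Since $x\in Y'$, it follows that $\ell_R\to0$ as $\ell_Q\to0$. Now \eqref{E:pack} and \eqref{E:BC} show that $E_Q\to0$ for almost every such $x$.

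(ii) Along the chain, $|a_Q|\ge\frac12|a_R|$ and $E_Q\ge c|a_R|$, by \eqref{E:steady} and \eqref{E:child}. For almost every $x$ we also have $\alpha_Q\to0$, by \eqref{E:sum} and \eqref{E:BC}.

Repeat the whole construction with a smaller number $\eta'$ and a corresponding $K'$. All small cubes of the chain are still active for the new parameters. Apply \eqref{E:BC} to the new version of \eqref{E:pack}. Since $|a_Q|$ is bounded below, for almost every $x$ only finitely many cubes of the chain belong to the new family $\cR'$. So the chain eventually stays in one family $\cT'(R')$, where $a_Q$ oscillates by at most $C\eta'|a_R|$. Letting $\eta'\to0$ along a sequence proves convergence. The remaining claims follow from \eqref{E:steady} and \eqref{E:good}.
\end{proof}

\subsection{Identification of the density}
Let $F$ be one of the sets $\Gamma_R^\pm$. At almost every $x\in F$, Lemma~\ref{L:trace}(ii) holds, the graph containing $F$ has a tangent plane $x+\Pi$, and $x$ is a density point of $F$ in this graph. Moreover, by the differentiation theorems for measures \cite[Chapter 2]{AFP}, almost every $x\in F$ is a Lebesgue point of $g$ on $F$ and satisfies $|\mu_u|(B(x,r)\setminus F)=o(r^{d-1})$. Fix such a point and put $a=a(x)$. For $u_r=r^{-1}u(x+r\,\cdot)$ and $X\in C_0^\infty$ we then have
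\begin{equation}\label{E:tangent}
 \mu_{u_r}(X)=r^{1-d}\mu_u\big(X(\tfrac{\cdot-x}r)\big)\longrightarrow g(x)\cdot\int_\Pi X\,d\Hd\qquad(r\to0).
\end{equation}

By \eqref{E:onGamma}, every sequence $r\to0$ has a subsequence along which $u_r\to v$ weakly in $H^1_{\rm loc}$ and a.e., while the indicator functions of $r^{-1}(\Omega-x)$ converge weakly to some $\theta$. Lemma~\ref{L:trace}(ii) gives $\nabla v=\theta a$. As in the proof of \eqref{E:profile}, $\theta=1_{\{v\ne0\}}$. Since the weak limit is an indicator function, the indicator functions converge in $L^1_{\rm loc}$. Hence $\nabla u_r\to\nabla v$ strongly in $L^2_{\rm loc}$.

Every point of $\Pi$ is a limit of points of $r^{-1}(F-x)$. So \eqref{E:onGamma} shows that the Lipschitz function $v$ vanishes on $\Pi$, and that $\theta$ does not vanish identically in any neighbourhood of $0$. Whenever $w\in\R^N$ satisfies $a^Tw\ne0$, the function $w\cdot v$ is a nonzero function of $a^Tw\cdot y$ alone. As it vanishes on $\Pi$, the vector $a^Tw$ is normal to $\Pi$. Thus $a=w_0\otimes\nu$ with $w_0\neq0$ and $\nu$ a unit normal of $\Pi$, and
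\[
 v(y)=w_0\,\Phi(\nu\cdot y),\qquad\Phi(0)=0,\qquad\Phi'=1_{\{\Phi\ne0\}} .
\]
The zero set of $\Phi$ is an interval with endpoints $-\infty\le s_-\le0\le s_+\le\infty$, at least one of which is $0$.

The rescaled right hand sides tend to zero in $L^2_{\rm loc}$, by \eqref{E:f}. We can therefore pass to the limit in \eqref{E:mu}. Gauss' theorem on the half-spaces $\{\nu\cdot y<s_-\}$ and $\{\nu\cdot y>s_+\}$ gives
\[
 \mu_{u_r}(X)\longrightarrow(Aa\cdot a)\Big(\int_{\nu\cdot y=s_-}X\cdot\nu\,d\Hd-\int_{\nu\cdot y=s_+}X\cdot\nu\,d\Hd\Big).
\]
Here $Aa\cdot a>0$, and an integral with $s_\pm$ infinite is omitted. Comparison with \eqref{E:tangent} leaves three cases:
\[
 (s_-,s_+)=(0,0),\ \ (0,\infty),\ \ (-\infty,0),\qquad\text{with}\qquad\frac{g(x)}{Aa\cdot a}=0,\ \ \nu,\ \ -\nu .
\]
The case is determined by $g(x)$, so it does not depend on the subsequence. In the first case $\Omega$ has density $1$ at $x$, so $x\notin\rb$, and $g(x)=0$. In the other two cases $x\in\rb$ with $n(x)=\pm\nu$, and $g(x)=(Aa\cdot a)\,n(x)$. We then define $\partial_nu(x)$ by $a=\partial_nu(x)\otimes n(x)$.

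Together with Lemma~\ref{L:trace}, this proves \eqref{E:trace} and \eqref{E:Rellich}. It also gives
\[
 \int_{\rb}|\partial_nu|^2\,d\Hd\le4\,\omega(\R^d)\le CI .
\]
The constant does not depend on $\Omega$. Applying the estimate to dilates of $\Omega$, we may replace $I$ by $|\nabla u|_{1/2}^2+\tau^{-1}\|\nabla u\|_{L^2}^2+\tau\|f\|_{L^2}^2$ for any $\tau>0$. Optimizing in $\tau$ gives \eqref{E:bound}, and Theorem~\ref{T:main} is proved.

\section{What regularity requires of the domain}\label{S:geom}

We first show that additional regularity of $u$ passes to the part of the boundary where $\partial_nu\ne0$.

\begin{proposition}\label{P:higher}
Let $0\le\eps<\frac12$, and let the solution of \eqref{E:Dir} belong to $H^{\frac32+\eps}(\Omega)$. Then $\{x\in\rb:\partial_nu(x)\ne0\}$ is covered, up to an $\Hd$-null set, by countably many $C^{1,\eps}$ hypersurfaces.
\end{proposition}

\begin{proof}
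By Lemma~\ref{L:trace}(i) and symmetry, it suffices to cover one set $\Gamma_R^+$. For $\eps=0$ this is the usual approximation of a Lipschitz graph by $C^1$ graphs. Let $\eps>0$, normalize $|a_R|=1$, and allow constants to depend on $\eps$.

The argument for \eqref{E:sum} gives $\sum_Q\beta_Q^2\ell_Q^{d-1-2\eps}<\infty$. By \eqref{E:BC}, almost all of $\Gamma_R^+$ is covered by the sets $F_k$, $k\ge1$, of points having a $b$-flat chain along which $\beta_Q\le k\ell_Q^\eps$. For $x\in F_k$, \eqref{E:step} and \eqref{E:good} show that $a_Q$ has a limit $a(x)$ along this chain, and that
\[
 r^{-d}\int_{\Omega\cap B(x,r)}|\nabla u-a(x)|^2\le Ck^2r^{2\eps}\qquad(r\le\ell_R).
\]
Put $B_{x,t}=B(x+te,t/2)$. By \eqref{E:half} with $p=x$, Lemma~\ref{L:holes} applies in these balls for all $t$ below some $t_0$ independent of $x\in F_k$. It gives $\langle|\nabla u-a(x)|^2\rangle_{B_{x,t}}\le Ck^2t^{2\eps}$.

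The balls $B_{x,t}$ and $B_{x,3t/4}$ overlap in a fixed proportion of their volume, and $\langle|u|\rangle_{B_{x,t}}\to0$ by \eqref{E:onGamma}. Summing Poincar\'e's inequality over the scales $(3/4)^jt$ yields
\[
 \big\langle|u-a(x)(\cdot-x)|\big\rangle_{B_{x,t}}\le Ck\,t^{1+\eps}.
\]
Let $x,y\in F_k$ with $t=4|x-y|<t_0$. Then $B_{x,t}\cap B_{y,t}$ contains a ball of radius $t/4$. Comparing the two affine functions there, we get
\[
 |a(x)-a(y)|\le Ck|x-y|^\eps,\qquad|a(x)(y-x)|\le Ck|x-y|^{1+\eps}.
\]
Whitney's extension theorem now provides $\Psi\in C^{1,\eps}(\R^d)$ with $\Psi=0$ and $\nabla\Psi=a^Tb\ne0$ on $F_k$. So $F_k$ lies in the $C^{1,\eps}$ hypersurface $\{\Psi=0,\ \nabla\Psi\ne0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:geom}]
(i) Take $X(x)=x$ in \eqref{E:mu}. An integration by parts in $\R^d$ gives
\[
 \mu_u(X)=2\int_\Omega A\nabla u\cdot\nabla u\ \text{ if }f=\lambda u,\qquad
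 \mu_u(X)=(d+2)\int_\Omega A\nabla u\cdot\nabla u\ \text{ if $f$ is constant}.
\]
Both numbers are positive, by the Legendre--Hadamard condition and Plancherel's theorem. By \eqref{E:Rellich}, $\partial_nu\ne0$ on a set of positive measure, and Proposition~\ref{P:higher} applies.

(ii) Let $\mathcal D$ be the space of solutions with right hand side in $C_0^\infty(\Omega;\R^N)$. For $u\in\mathcal D$ and $\chi\in C_0^\infty(B)$, the function $\chi u$ lies in $H_0^1(\Omega)\cap H^{\frac32+\eps}(\Omega)$, and $L(\chi u)\in L^2(\Omega)$. So $\partial_nu$ is defined on $\rb\cap B$, Proposition~\ref{P:higher} holds there, and \eqref{E:Rellich} holds for $X\in C_0^\infty(B;\R^d)$. It remains to exclude that $\partial_nu=0$ almost everywhere on $\rb\cap B$ for all $u\in\mathcal D$.

Suppose this is the case. Then $\mu_u(X)=0$ for all $u\in\mathcal D$ and all such $X$. Polarizing in $u$, we obtain for $u,v\in\mathcal D$
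\[
 \Big|\int_\Omega Lv\cdot(\nabla u\,X)\Big|\le C_{u,X}\|\nabla v\|_{L^2}\le C'_{u,X}\|Lv\|_{H^{-1}(\Omega)} .
\]
Here $Lv$ is an arbitrary test function in $\Omega$, so $\nabla u\,X\in H^1_0(\Omega)$ by duality. Hence the extension of $u$ by zero belongs to $H^2_{\rm loc}(B)$, and $u$ and $\nabla u$ vanish on $B\setminus\Omega$ outside a set of capacity zero. Also $\nabla^2u=0$ a.e.\ in $B\setminus\Omega$, so $Lu=f$ holds in all of $B$.

Choose $f$ supported in a closed ball $B'\subset\Omega\cap B$, with $\int f\ne0$. Then $u$ is analytic in the connected set $B\setminus B'$. It does not vanish identically there, since otherwise $\int f=\int_BLu=0$.

Consider a point of $B\setminus B'$ at which $u$ vanishes to order exactly $k\ge2$. Its leading Taylor polynomial solves $Lp=0$, so by ellipticity it is not a function of one linear variable. Two of the derivatives of order $k-1$ of the components of $u$ therefore have independent gradients at this point. So the nearby zeros of order $k$ lie in a manifold of dimension $d-2$. It follows that the set $\{u=0,\ \nabla u=0\}$ in $B\setminus B'$ has capacity zero. Then $\partial\Omega\cap B$ has capacity zero, contrary to the hypothesis.
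\end{proof}

The following example shows that the exponent $\frac32$ is the exact threshold in Theorems~\ref{T:main} and~\ref{T:geom}. Like the domains of \cite{Fi,Co17}, it is built from a lacunary series. The domain is of a type well known in function theory.

\begin{proposition}\label{P:example}
There is a bounded Jordan domain $\Omega\subset\R^2$ with $\mathcal H^1(\rb)=0$ such that, for every $f\in C^\infty(\R^2)$, the solution $u\in H_0^1(\Omega)$ of $-\Delta u=f$ belongs to $H^{1+s}(\Omega)$ for all $s<\frac12$.
\end{proposition}

\begin{proof}
The classical facts on conformal maps used here can be found in \cite{GM}. Define $\Phi$ in the unit disk by
\[
 \log\Phi'(z)=\gamma\sum_{k\ge1}k^{-1/2}z^{2^k}.
\]
For small $\gamma>0$, Becker's criterion shows that $\Phi$ maps the disk conformally onto a bounded quasidisk $\Omega$. The coefficients are not square summable, so the series has a finite radial limit almost nowhere.

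A quasidisk and its exterior both satisfy the corkscrew condition, so each point of $\rb$ is the vertex of an interior cone. By McMillan's theorems, length and harmonic measure have the same null sets among the cone points, and $\Phi'$ has a finite nonzero angular limit at almost every preimage of a cone point. Hence $\mathcal H^1(\rb)=0$.

For every $\kappa>0$ we have $|\Phi'(z)|^{\pm1}\le C_\kappa(1-|z|)^{-\kappa}$. Thus $\Delta(u\circ\Phi)\in L^3$, and $|u\circ\Phi|\le C(1-|z|)$ with $C$ depending on $f$. The distance $\delta$ to $\partial\Omega$ is comparable to $(1-|z|)|\Phi'(z)|$. So $|u|\le C_\kappa\delta^{1-\kappa}$ and $\int_\Omega\delta^{\kappa-1}<\infty$ for every $\kappa>0$. Interior estimates give $|\nabla u|+\delta|\nabla^2u|\le C_\kappa\delta^{-\kappa}$. Splitting the double integral at $|x-y|=\frac12\max(\delta(x),\delta(y))$, we find
\[
 |\nabla u|_s^2\le C_{s,\kappa}\int_\Omega\delta^{-2s-2\kappa},
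\]
which is finite for $s<\frac12$ and small $\kappa$.
\end{proof}

\begin{remark}\label{R:Neumann}
Let $\Omega\subset\R^3$ be the product of the von Koch snowflake domain with $(0,\pi)$. Then $u=\cos x_3$ is a smooth Neumann eigenfunction. For $X=(x_1,x_2,0)$ we have $\mu_u(X)=-2\|\nabla u\|_{L^2}^2\ne0$, although $X\cdot n=0$ almost everywhere on $\rb$. So there is no identity like \eqref{E:Rellich} for the Neumann problem on arbitrary open sets.

This example concerns a single solution. We do not know whether Proposition~\ref{P:Maxwell} remains true for the space $X_T=H_0(\div,\Omega)\cap H(\curl,\Omega)$ of magnetic fields. Its two-dimensional version does, because a rotation of the fields by a right angle maps $X_T$ onto $X_N$.
\end{remark}

\end{document}
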